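\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\bN}{\mathbf N}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Rationality criteria for counting wild abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

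\begin{document}

\begin{abstract}
Let $G$ be a finite abelian $p$-group and $K$ a global function field of characteristic $p$. Gundlach proved that counting sub-$G$-extensions of $K$ by the Artin--Schreier conductors of their quotients by the subgroups $G[p^i]$ gives a rational generating function. We determine all families of quotients with this property and, more generally, all such families of heights defined by ultrametric weights on the ramification groups. They are described by forests. For every other family of this kind, and for every $K$, the generating function is transcendental.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite abelian group $G$ of exponent $p^e$, written additively, and a global function field $K$ of characteristic $p$ with constant field $\F_q$. Following \cite{Gun26}, a \emph{sub-$G$-extension} of $K$ is a continuous homomorphism $\varphi$ from the absolute Galois group $\Gamma_K$ to $G$. Its \emph{Artin--Schreier conductor} $\asc(\varphi)$ is the divisor recording the last upper ramification jump at each place.

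Asymptotic counts are known by conductor \cite{Lag12,Lag15,He26} and, for elementary abelian $G$, by discriminant \cite{Pot}. Some non-abelian groups are treated in \cite{GS25,GS26}. Gundlach discovered that certain heights even allow an exact count. He showed in \cite{Gun24} that the generating function for $\deg\asc(\varphi)$ is rational when $K$ is a rational function field. The main theorem of \cite{Gun26} says that for every $K$, the generating function for the $e$ heights $\deg\asc(\varphi\bmod G[p^i])$, $0\le i<e$, is rational. In contrast, the generating function for the ordinary conductor can have a natural boundary \cite[Section~5]{Gun24}. The introduction of \cite{Gun26} raises the question of which heights lead to the cleanest answers.

We extend the rationality theorem of \cite{Gun26} to new families of heights and prove the converse, within the following class. Order $\N^n=\Z_{\ge0}^n$ coordinatewise. A \emph{gauge} on $G$ is a map $\|\cdot\|:G\to\N^n$ such that
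\[
\|g\|=0\iff g=0,\qquad \|g+g'\|\le\max(\|g\|,\|g'\|),\qquad p\,\|pg\|\le\|g\|.
\]
Using the upper ramification groups $\Gamma_{K_P}^v$, it defines a vector of $n$ heights
\[
h_P(\varphi):=\max\{v\|g\|: v\in\Z_{\ge1},\ g\in\varphi(\Gamma_{K_P}^v)\},
\qquad h(\varphi):=\sum_P\deg(P)\,h_P(\varphi),
\]
and a generating function in $X=(X_1,\dots,X_n)$,
\[
F_K(X):=\frac1{|G|}\sum_{\varphi\in\Hom(\Gamma_K,G)}X^{h(\varphi)}.
\]
The third axiom is only a normalization. Since $p\varphi(\Gamma_{K_P}^v)\subseteq\varphi(\Gamma_{K_P}^{pv})$, replacing $\|g\|$ by $\max_{s\ge0}p^s\|p^sg\|$ never changes $h$.

The basic example comes from a set $\cH$ of proper subgroups of $G$ with trivial intersection. For $H\in\cH$, put $\|g\|_H:=0$ if $g\in H$, and $\|g\|_H:=p^{j}$ if $g$ has order $p^{j+1}$ in $G/H$. This is the normalization of the indicator function of $G\setminus H$, so
\[
h(\varphi)=\bigl(\deg\asc(\varphi\bmod H)\bigr)_{H\in\cH}.
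\]
Up to an invertible monomial substitution, \cite{Gun26} is the case $\cH=\{G[p^i]:0\le i<e\}$.

For any gauge, let $G_{\le b}:=\{g:\|g\|\le b\}$, and let $G_{<b}$ be the subgroup generated by those $g\in G_{\le b}$ with $\|g\|\neq b$. We call $b$ a \emph{level} if $G_{<b}\ne G_{\le b}$. We call the gauge \emph{arboreal} if any two distinct levels with intersecting supports can be labelled $b,b'$ in such a way that
\[
b'\text{ agrees with }rb\text{ on the support of }b,\text{ for some positive integer }r\text{ divisible by }p.
\]
The levels then form a rooted forest under $\le$. Our main result is the following classification.

\begin{theorem}[see Theorem~\ref{thm:formula} for an explicit formula]\label{thm:main}
Let $G$ be a finite abelian $p$-group with a gauge, and let $K$ be any global field of characteristic $p$. If the gauge is arboreal, then $F_K(X)$ is rational. Otherwise, $F_K(X)$ is transcendental over $\CC(X)$.
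\end{theorem}

For sets of subgroups, the criterion is numerical. Write $p^{-j}H:=\{g:p^jg\in H\}$, and let $\overline\cH$ be the set of proper subgroups of the form $p^{-j}H$ with $H\in\cH$ and $j\ge0$.

\begin{corollary}\label{cor:main}
For any $K$, the generating function for the heights $\deg\asc(\varphi\bmod H)$, $H\in\cH$, is rational if and only if
\begin{equation}\label{eq:criterion}
\prod_{N\in\overline\cH}\bigl|(G/N)[p]\bigr|=|G|.
\end{equation}
\end{corollary}

The set $\{G[p^i]\}$ satisfies \eqref{eq:criterion}, and no strictly larger set does. So no further conductor can be added to the heights of \cite{Gun26}, and the count by the conductors of all quotients is rational only for cyclic $G$. On the other hand, there are new rational families. Their forests may branch, and every $G$ admits a family of $\log_p|G|$ heights rather than $e$ (Example~\ref{ex:new}).

One might expect more cases of rationality after specializing to one variable. For sums of conductors, none of these can hold for all $K$.

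\begin{theorem}\label{thm:one}
Let $m=(m_H)_{H\in\cH}$ be a vector of positive integers, and consider
\[
F_K(x^m):=\frac1{|G|}\sum_{\varphi}x^{\sum_Hm_H\deg\asc(\varphi\bmod H)}.
\]
This series is rational for all $K$ if and only if \eqref{eq:criterion} holds. If \eqref{eq:criterion} fails, it is transcendental in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item the degree zero class group of $K$ has an element of order $p^e$, and $m$ is arbitrary;
\item $K$ is arbitrary, and $m$ avoids finitely many hyperplanes depending only on $G$ and $\cH$.
\end{enumerate}
\end{theorem}

For instance, let $\rho$ be a faithful complex representation of $G$. The count by the degree of the Swan conductor of $\rho\circ\varphi$ is rational for all $K$ exactly when the nontrivial characters $\psi^{p^j}$, with $\psi$ a constituent of $\rho$ and $j\ge0$, have $\log_p|G|$ distinct kernels. We do not know whether an accidental rational specialization can occur for a pair $(K,m)$ covered by neither (a) nor~(b).

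\subsection*{Notation}
We write $U_P^v$ for the higher unit groups at a place $P$, $Q_P=q^{\deg P}$, $\Pic^0_K$ for the degree zero class group, and $Z_K(y)=\prod_P(1-y^{\deg P})^{-1}$. For vectors, $b<b'$ means $b\le b'$ and $b\ne b'$, and $b_S$ is the part of $b$ supported on $S\subseteq\{1,\dots,n\}$. The set of levels is $\cB$. For $k\in\N^n$, $b\in\cB$ and $j\in\N$, put
\begin{gather*}
d_b:=\log_p[G_{\le b}:G_{<b}],\qquad T(k):=\sum_{i\ge1,\ p\nmid i}\log_p|G_{\le k/i}|,\\
\kappa_b(k):=\max\{i\in\N: ib\le k\},\qquad \tau(j):=j-\lfloor j/p\rfloor.
\end{gather*}
Every series in $\Z[Q][[X]]$ with constant term $1$ is uniquely a product of integer powers of the binomials $1-Q^cX^b$, where $c\in\N$ and $0\ne b\in\N^n$. We call it \emph{cyclotomic} if this product is finite.

\subsection*{Strategy of proof}
The class field theory of \cite{Gun26}, which builds on \cite{Lag12}, writes $F_K$ as a finite sum of Euler products (Section~\ref{sn:cft}). For arboreal gauges, we evaluate them by removing one leaf of the forest at a time (Section~\ref{sn:gf}). The converse has two parts. In Section~\ref{sn:cyc}, we show that only arboreal gauges have cyclotomic local factors. In Section~\ref{sn:euler}, we show that non-cyclotomic Euler products are algebraically independent, so that they cannot cancel in the sum. There we combine Estermann's factorization method \cite{Est28} (see also \cite{dSW08}) with the Wronskian argument from Nevanlinna's proof of Borel's theorem \cite{Nev29}.

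\section{Gauges}

Induction on $\|g\|$ shows:
\begin{equation}\label{eq:dec}
\text{every $g\in G$ is a sum of elements whose values are levels $\le\|g\|$.}
\end{equation}
By the ultrametric inequality, $\|g\|$ is the maximum of these levels. The minimal levels are the minimal nonzero values of the gauge. We call a gauge \emph{laminar} if any two levels are comparable or have disjoint supports. Arboreal gauges are laminar.

\begin{lemma}\label{lem:laminar}
Let the gauge be laminar and let $D\subseteq\cB$ be downward closed. Then $G_D:=\sum_{b\in D}G_{\le b}$ has order $\prod_{b\in D}p^{d_b}$. In particular, $G_D$ determines $D$, and $T(k)=\sum_{b\in\cB}d_b\,\tau(\kappa_b(k))$.
\end{lemma}
\begin{proof}
The maximal elements $b$ of $D$ have disjoint supports. So $G_D$ is the direct sum of their groups $G_{\le b}$, and every element of $D$ lies below exactly one of them. By \eqref{eq:dec}, we have $G_{<b}=G_{\{b'<b\}}$, and the order follows by induction. If $G_D=G_{D'}$, then both groups equal $G_{D\cup D'}$, whence $D=D'$. Finally, $G_{\le k/i}=G_{\{b\,:\,ib\le k\}}$ gives the formula for $T$.
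\end{proof}

A minimal level $a$ with support $S$ is \emph{detachable} if $b_S\in p\N a$ for every other level $b$. In an arboreal gauge, every minimal level is detachable.

\begin{lemma}\label{lem:detach}
Let $a$ be detachable with support $S$, and let $A:=G_{\le a}$. Then $G':=G/A$ has a gauge with $G'_{\le k}=(G_{\le k}+A)/A$. All its values $b$ satisfy $b_S\in p\N a$. Its set of levels is $\cB\setminus\{a\}$, with the same numbers $d_b$, and its function $T'$ satisfies $T(k)=d_a\tau(\kappa_a(k))+T'(k)$.
\end{lemma}
\begin{proof}
By \eqref{eq:dec}, $\|g\|_S=j(g)a$, where $j(g)=1$ or $p\mid j(g)$. If $j(g)=1$, then deleting the summands of value $a$ in \eqref{eq:dec} gives an element of $g+A$ with $j=0$. Adding an element of $A$ to $g$ does not change $\|g\|$ outside $S$, nor does it change $j(g)$ if $j(g)>1$. Hence every coset of $A$ has a smallest value, and this value has $p\mid j$. These smallest values define the required gauge.

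The group $A\cap G_{\le k}$ is $A$ if $a\le k$, and $0$ otherwise. This gives the formula for $T$. It also shows that $A\cap G_{\le b}\subseteq G_{<b}$ for $b\neq a$, so that $G_{\le b}/G_{<b}\simeq G'_{\le b}/G'_{<b}$. Lastly, $G'_{\le a}=0$.
\end{proof}

\begin{lemma}\label{lem:criterion}
The gauge of a set $\cH$ is arboreal if and only if \eqref{eq:criterion} holds.
\end{lemma}
\begin{proof}
Suppose that the gauge is arboreal, and let $H\in\cH$. The levels $b$ with $b_H>0$ form a chain $b_0<b_1<\cdots$ with strictly increasing $H$-coordinates. By \eqref{eq:dec}, these coordinates are $1,p,p^2,\dots$, and
\[
p^{-j}H=\{g:\|g\|_H<p^j\}=G_{\{b\,:\,b\not\ge b_j\}}.
\]
By Lemma~\ref{lem:laminar}, the map $c\mapsto N_c:=G_{\{b\,:\,b\not\ge c\}}$ is therefore a bijection $\cB\to\overline\cH$, and $[p^{-1}N_c:N_c]=p^{d_c}$. The product of these indices is $|G|$.

Conversely, assume \eqref{eq:criterion}. For $N,N'\in\overline\cH$, say that $N'$ descends from $N$ if $N=p^{-j}N'$ for some $j\ge0$. List $\overline\cH$ as $N_1,N_2,\dots$ in any order in which each member precedes its other descendants. The images of the maps $N_1\cap\dots\cap N_{i-1}\to p^{-1}N_i/N_i$ have orders with product $|G|$, so all these maps are surjective. Given $N$, we may list the members not descending from $N$ first. Their intersection $C_N$ thus maps onto $p^{-1}N/N$.

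All elements of $C_N\setminus N$ have the same value $b_N$: its $H$-coordinate is $p^j$ if $N=p^{-j}H$, and $0$ if $H$ does not descend from $N$. The vectors $b_N$ satisfy the arboreal condition, so it suffices to show that there are no other levels. For $g\ne0$, choose $N\in\overline\cH$ with $g\in p^{-1}N\setminus N$, and then $g_1\in C_N$ with $g-g_1\in N$. On the support of $b_N$, the vector $\|g\|$ agrees with $b_N$, while $\|g-g_1\|$ is strictly smaller. Hence $g\in G_{<\|g\|}$ unless $\|g\|=b_N$.
\end{proof}

\section{Class field theory}\label{sn:cft}

By class field theory, a sub-$G$-extension $\varphi$ induces maps $\varphi_P:U_P^1\to G$, almost all zero, with $\varphi_P(U_P^v)=\varphi(\Gamma_{K_P}^v)$ for $v\ge1$. Write $\Pic^0_K[p^\infty]$ as a direct sum of nontrivial cyclic groups generated by classes $[D_j]$ of order $p^{n_j}$, $1\le j\le t$. Choose $y_j\in K^\times$ with divisor $p^{n_j}D_j$. After choosing a uniformizer at $P$, let $y_{j,P}$ be the $U_P^1$-component of $y_j$. We use three known facts.
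\begin{enumerate}[label=(\Alph*)]
\item We have $U_P^1=\prod_{p\nmid i}V_{P,i}$, with each $V_{P,i}$ a free $\Z_p$-module of rank $\log_pQ_P$. The group $U_P^v$ is topologically generated by the subgroups $V_{P,i}^{p^s}$ with $ip^s\ge v$ \cite[Lemma~4.1]{Gun24}.
\item A family $(\varphi_P)\in\bigoplus_P\Hom(U_P^1,G)$ comes from a sub-$G$-extension if and only if $\sum_P\varphi_P(y_{j,P})\in p^{n_j}G$ for all $j$. It then comes from exactly $|G|\prod_j|G/p^{n_j}G|$ of them \cite[Section~3]{Gun26}.
\item There are integers $w_P\ge1$ such that $y_{1,P},\dots,y_{t,P}$ are $\F_p$-linearly independent in $U_P^1/(U_P^1)^pU_P^{w_P+1}$. We have $w_P=1$ for almost all $P$, and for all $P$ if $K$ has genus at most $1$ \cite[Corollary~2.4 and Remark~3.2]{Gun26}.
\end{enumerate}

Below, $\chi$ runs over the tuples $(\chi_1,\dots,\chi_t)$ of characters of $G$ with $\chi_j^{p^{n_j}}=1$, and $N_\chi:=\bigcap_j\ker\chi_j$. For a family $\bN=(N_i)$ of subgroups, indexed by finitely many positive integers, define
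\begin{equation}\label{eq:f}
f_\bN(Q,X):=\prod_{\alpha=1}^n(1-X_\alpha)\sum_{\substack{k\in\N^n:\\ G_{\le k/i}\subseteq N_i\text{ for all }i}}Q^{T(k)}X^k.
\end{equation}
We write $f_N$ when the only member of the family is $N_1=N$.

\begin{lemma}\label{lem:sum}
There are families $\bN(P,\chi)=(N_i)_{i\le w_P,\,p\nmid i}$ with intersection $N_\chi$ such that
\[
F_K(X)=\sum_\chi\prod_Pf_{\bN(P,\chi)}\bigl(Q_P,X^{\deg P}\bigr).
\]
In particular, the local factor is $f_{N_\chi}$ whenever $w_P=1$.
\end{lemma}
\begin{proof}
By (B) and orthogonality of characters,
\[
F_K(X)=\sum_\chi\prod_P\sum_{\varphi_P}\chi_P(\varphi_P)X^{\deg(P)h_P(\varphi_P)},
\qquad\chi_P(\varphi_P):=\prod_j\chi_j(\varphi_P(y_{j,P})).
\]
By (A) and the gauge axioms, the maps $\varphi_P$ with $h_P(\varphi_P)\le k$ form the group $\prod_{p\nmid i}\Hom(V_{P,i},G_{\le k/i})$, of order $Q_P^{T(k)}$. Since $X^h=\prod_\alpha(1-X_\alpha)\sum_{k\ge h}X^k$, it remains to decide when $\chi_P$ is trivial on this group.

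Choose a basis of each $V_{P,i}$, and let $y_{j,i,l}\in\Z_p$ be the coordinates of $y_{j,P}$. Let $N_i$ be the intersection, over $l$, of the kernels of the characters $\prod_j\chi_j^{y_{j,i,l}}$. The condition is that $G_{\le k/i}\subseteq N_i$ for all $i$ prime to $p$. Every $N_i$ contains $N_\chi$. By (C), the vectors $(y_{j,i,l})_j$ with $i\le w_P$ span $\Z_p^t$, so $\bigcap_{i\le w_P}N_i=N_\chi$. As $G_{\le k/i}$ decreases with $i$, the conditions with $i>w_P$ follow from the others.
\end{proof}

\begin{lemma}\label{lem:rational}
Each $f_\bN$ is an integer polynomial divided by a product of binomials $1-Q^cX^b$ with $c\in\N$ and $0\ne b\in\N^n$.
\end{lemma}
\begin{proof}
Partition the range of summation in \eqref{eq:f} according to the relative order of the numbers $k_\alpha/\|g\|_\alpha$ (with $\|g\|_\alpha\neq0$) and the indices $i$ of the family, and according to the residue of $k$ modulo a sufficiently divisible integer. Each part is the intersection of a lattice coset with a rational polyhedron. On it, $T$ is a fixed linear combination of the numbers $\tau(\lfloor k_\alpha/\|g\|_\alpha\rfloor)$, and hence affine. The claim now follows from the rationality of generating functions of lattice points in rational polyhedra. We have $c\ge0$ because $T\ge0$.
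\end{proof}

\section{Generating functions}\label{sn:gf}

\subsection{The local generating functions}
For a level $b$, put $c_b:=T(b)$, $u_b:=Q^{c_b}X^b$ and
\[
\Lambda_b:=\frac{(1-Q^{-d_b}u_b)(1-u_b^p)}{(1-u_b)(1-Q^{-d_b}u_b^p)}.
\]

\begin{lemma}\label{lem:recursion}
In the situation of Lemma~\ref{lem:detach}, suppose that $A\subseteq N_i$ for all $i$. Choose $\alpha\in S$, and obtain $\tilde X$ from $X$ by multiplying $X_\alpha$ by $Q^{(p-1)d_a/(pa_\alpha)}$. With primes referring to $G'$,
\[
f_\bN(Q,X)=\Lambda_a\cdot f'_{\bN/A}(Q,\tilde X),\qquad u'_b(Q,\tilde X)=u_b(Q,X)\quad(b\in\cB\setminus\{a\}).
\]
\end{lemma}
\begin{proof}
Both $T'(k)$ and the conditions in \eqref{eq:f} depend on $k_S$ only through $r:=\lfloor\kappa_a(k)/p\rfloor$. The sum of $X^{k_S}\prod_{\beta\in S}(1-X_\beta)$ over all $k_S$ with $\kappa_a(k)=j$ is $(1-X^a)X^{ja}$. Put $v:=\tilde X^{pa}=Q^{-d_a}u_a^p$. For fixed $r$, the sum over $k_S$ contributes to $f'_{\bN/A}(Q,\tilde X)$ the factor $(1-v)v^r$. To $f_\bN(Q,X)$, it contributes
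\[
(1-X^a)\sum_{j=pr}^{pr+p-1}Q^{d_a\tau(j)}X^{ja}=(1-X^a)\frac{1-u_a^p}{1-u_a}\,v^r.
\]
The ratio of the two factors is $\Lambda_a$. If $b_S=pra$, then $T(b)=T'(b)+(p-1)d_ar$, which gives the second identity.
\end{proof}

For a subgroup $N$, let $D(N):=\{b\in\cB:G_{\le b}\subseteq N\}$, and let $\partial(N)$ be the set of minimal elements of $\cB\setminus D(N)$.

\begin{lemma}\label{lem:local}
Let the gauge be arboreal and let $N:=\bigcap_iN_i$. Then
\[
f_\bN=B_\bN\prod_{b\in D(N)}\Lambda_b\prod_{b\in\partial(N)}(1-Q^{-d_b}u_b),
\]
where $B_\bN\in\Z[Q,X]$ and $B_\bN(Q,0)=1$. For $f_N$, this polynomial is $1$.
\end{lemma}
\begin{proof}
The quotient $B_\bN$ lies in $\Z[Q][[X]]$ and has constant term $1$. By Lemma~\ref{lem:recursion}, we may remove the elements of $D(N)$ one at a time, so assume $D(N)=\emptyset$. The minimal levels $a$ have disjoint supports, and the summand in \eqref{eq:f} depends on $k_{\supp a}$ only through $\kappa_a(k)$. Each $\kappa_a(k)$ is bounded on the range of summation, since $G_{\le a}\not\subseteq N_i$ for some $i$. Hence only boundedly many $i$ contribute to $T(k)$, and the summand becomes independent of each remaining coordinate once that coordinate is large. So $f_\bN$ is a polynomial multiple of $\prod_a(1-X^a)$, and $X^a=Q^{-d_a}u_a$. For $f_N$, the range of summation is given by $\kappa_a(k)=0$ for all $a$, and there $T(k)=0$.
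\end{proof}

\subsection{The global generating function}
The Euler product of $\Lambda_b$ is the rational function
\[
E_b(X):=\frac{Z_K(q^{c_b}X^b)\,Z_K(q^{pc_b-d_b}X^{pb})}{Z_K(q^{c_b-d_b}X^b)\,Z_K(q^{pc_b}X^{pb})}.
\]

\begin{theorem}\label{thm:formula}
For every arboreal gauge and every $K$,
\[
F_K(X)=\prod_{b\in\cB}E_b(X)+\sum_{\chi\ne1}B_\chi(X)\prod_{b\in D(N_\chi)}E_b(X)\prod_{b\in\partial(N_\chi)}\frac1{Z_K(q^{c_b-d_b}X^b)}.
\]
Here $B_\chi\in\Z[X]$ has constant term $1$, and $B_\chi=1$ if $K$ has genus at most $1$.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:sum} and~\ref{lem:local}. For $\chi=1$, every local factor is $f_G$. For the other $\chi$, only places with $w_P>1$ contribute to $B_\chi$.
\end{proof}

For $\cH=\{G[p^i]\}$, the forest is a path, and this is the formula of \cite[Theorem~6.3]{Gun26}.

\begin{example}\label{ex:new}
(a) Let $G=C_{p^2}\times C_p$, and let $\cH$ consist of two subgroups of order $p$, both different from $pG$. We are then counting by the conductors of two $C_{p^2}$-quotients that share their $C_p$-quotient. The levels are $(1,0)$, $(0,1)$, $(p,p)$, with $d_b=1,1,1$ and $c_b=1,1,2p-1$.

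(b) Let $0=G_0\subset\dots\subset G_n=G$ be any composition series. Setting $\|g\|:=(p^{j-1},\dots,p,1,0,\dots,0)$ for $g\in G_j\setminus G_{j-1}$ gives an arboreal gauge with $n=\log_p|G|$ linearly independent levels.

(c) A single height, coming from a gauge with nonzero values $a_0<a_1<\cdots$, has a rational generating function if and only if $pa_i\mid a_{i+1}$ for all $i$.
\end{example}

\section{Cyclotomic local factors}\label{sn:cyc}

\subsection{Several variables}
Let $\Theta$ be a polynomial that is cyclotomic in our sense. Grouping its binomials by the direction $v$ of their exponent vectors gives $\Theta=\prod_v\Theta_v$. Binomials with different directions are coprime, so each $\Theta_v$ is a polynomial in a single monomial, with constant term $1$.

We also need de Bruijn's lemma \cite{dB56} (see \cite[Section~3]{Nat14} for a detailed proof). Suppose that every element of $\N$ is uniquely a sum of an element of $E\subseteq\N$ and an element of $E'\subseteq\N$, where $1\in E$ and $E'\ne\{0\}$. The lemma gives an integer $\mu\ge2$ such that $E'\subseteq\mu\N$ and $E$ is a union of blocks $\{\mu i,\dots,\mu i+\mu-1\}$.

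\begin{theorem}\label{thm:multi}
If $f_G(Q,X)$ is cyclotomic, then the gauge is arboreal.
\end{theorem}
\begin{proof}
Let $a$ be a minimal level, with support $S$. It suffices to show that $a$ is detachable. Indeed, Lemma~\ref{lem:recursion} and the uniqueness of product expansions (which also holds with rational powers of $Q$) then show that $f'_{G'}$ is cyclotomic. We conclude by Lemma~\ref{lem:detach} and induction on $|G|$. Write $f:=f_G$ and $x:=X^a$.

\medskip\noindent\textbf{Divisibility by $1-x$.}\quad
We have $T(k)=0$ exactly when $k$ lies above no minimal level. By inclusion--exclusion,
\[
R(X):=f(0,X)=\sum_{I}(-1)^{|I|}X^{\max I},
\]
where $I$ runs over all sets of minimal levels. The nonconstant monomials of $R$ that are minimal under divisibility are the $X^b$ with $b$ a minimal level, and they have coefficient $-1$. So the factor of $R$ in the direction of such a $b$ begins with $1-X^b$. These directions are distinct. Therefore
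\[
\sum_bb_\alpha\le\deg_{X_\alpha}R\le\max_bb_\alpha\qquad\text{for all }\alpha,
\]
with $b$ running over the minimal levels. Equality must hold, so the factor in the direction of $a$ is exactly $1-x$. Since $f$ is cyclotomic, $f/R\in\Z[X][[Q]]$. Hence every coefficient of $f$, as a series in $Q$, is a polynomial multiple of $1-x$.

\medskip\noindent\textbf{Every value $b=\|g\|$ satisfies $b_S\in\N a$.}\quad
Write $b=b_S+b'$, and let
\[
J:=\{k\in\N^S:T(k+b')\ge T(b)\},\qquad P_J:=\prod_{\alpha\in S}(1-X_\alpha)\sum_{k\in J}X^k.
\]
The set $J$ is upward closed. It has $b_S$ as a minimal element, because lowering a coordinate of $b$ removes $g$ from $G_{\le b}$. Now $1-P_J$ is the sum of the coefficients of $Q^jX^{b'}$, for $j<T(b)$, in $f/\prod_{\alpha\notin S}(1-X_\alpha)$. It is therefore a polynomial multiple of $1-x$. So the coefficients of $P_J$ sum to zero over each nonzero class in $\Z^S/\Z a$.

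The coefficient of $X^k$ in $P_J$ is the sum of $(-1)^{|I|}$ over the sets $I\subseteq S$ with $k-\mathbf 1_I\in J$. Take $k=b_S+ra$. No set $I$ qualifies if $r<0$, only $I=\emptyset$ qualifies if $r=0$, and all $I$ qualify if $r>0$. The sum over the class of $b_S$ is thus $1$, which proves $b_S\in\N a$.

Consequently, $T(k)$ depends on $k_S$ only through $\kappa_a(k)$, and
\[
f=(1-x)\prod_{\alpha\notin S}(1-X_\alpha)\sum_{k'}\theta_{k'}X^{k'},\qquad\theta_{k'}:=\sum_{j\ge0}Q^{T(ja+k')}x^j,
\]
where $k'$ runs over the vectors supported outside $S$. Separating the binomials of $f$ that involve variables outside $S$ from the others, we find that
\begin{equation}\label{eq:theta}
\theta_0\text{ is cyclotomic in }(Q,x),\qquad\text{and}\qquad\theta_{k'}/\theta_0\in\Z[Q,x]\text{ for all }k'.
\end{equation}

\medskip\noindent\textbf{Levels supported on $S$.}\quad
These have the form $b=j_ia$ with $1=j_0<\dots<j_l$. Write $r_i$ for the corresponding numbers $d_b$. Then
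\[
T_0(j):=T(ja)=\sum_ir_i\,\tau(\lfloor j/j_i\rfloor),\qquad T_0(j)-T_0(j-1)=\sum_{i:\ j_i\mid j,\ pj_i\nmid j}r_i.
\]
For $L:=pj_0\cdots j_l$, we have $T_0(j+L)=T_0(j)+T_0(L)$. So the polynomial
\[
\Theta:=\sum_{j<L}Q^{T_0(j)}x^j=(1-Q^{T_0(L)}x^L)\,\theta_0
\]
is cyclotomic. Up to a sign and a monomial, $\Theta_v$ is the part of $\Theta$ on an edge of its Newton polygon parallel to $v$. Hence all coefficients of $\Theta_v$ are $0$ or $1$.

One factor $\Theta_v$ contains the term $Q^{r_0}x$, and is therefore a polynomial in $Q^{r_0}x$. Let $E$ be the set of exponents of $x$ in this $\Theta_v$, and let $E'$ be the set of exponents of $x$ in $\theta_0/\Theta_v$. Then de Bruijn's lemma applies, and $T_0(i+i')=r_0i+T_0(i')$ for $i\in E$ and $i'\in E'$. It follows that $T_0(j)-T_0(j-1)=r_0$ whenever $\mu\nmid j$. This difference vanishes when $j$ is a large power of $p$, so $\mu$ is a power of $p$. It exceeds $r_0$ when $j=j_i$ with $i\ge1$ and $p\nmid j_i$. Therefore $p\mid j_i$ for all $i\ge1$.

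\medskip\noindent\textbf{The remaining levels.}\quad
Let $\xi$ be a primitive $pj_l$-th root of unity. We have $\theta_0(1,x)=1/(1-x)$, whereas
\[
(1-x)\,\frac{\partial\theta_0}{\partial Q}(1,x)=\sum_ir_i\Bigl(\frac{x^{j_i}}{1-x^{j_i}}-\frac{x^{pj_i}}{1-x^{pj_i}}\Bigr)
\]
has a pole at $\xi$. If $1/\theta_0$ were regular at $(1,\xi)$, it would take the value $1-\xi\ne0$ there, and $\theta_0$ would be regular too. So the numerator of $\theta_0$, in lowest terms, vanishes at $(1,\xi)$.

Fix $k'\ne0$, and let $G^S$ be the subgroup of elements whose values are supported on $S$. The function
\[
T_1(j):=T(ja+k')-T(ja)=\sum_{p\nmid i}\log_p\bigl|(G_{\le(ja+k')/i}+G^S)/G^S\bigr|
\]
is nondecreasing and bounded. By \eqref{eq:theta}, the polynomial
\[
\Psi:=Q^{T_1(\infty)}\theta_0-\theta_{k'}=\sum_{j\ge1}\bigl(Q^{T_1(j)}-Q^{T_1(j-1)}\bigr)\sum_{i<j}Q^{T_0(i)}x^i
\]
is divisible by the numerator of $\theta_0$. That numerator is coprime to $Q-1$, so $\Psi/(Q-1)$ vanishes at $(1,\xi)$. This says that
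\[
\sum_{j\ge1}\bigl(T_1(j)-T_1(j-1)\bigr)(1-\xi^j)=0.
\]
Taking real parts gives $T_1(j)=T_1(j-1)$ for $p\nmid j$. For such $j$, the term $i=1$ of $T_1$ shows that $G_{\le ja+k'}=G_{\le(j-1)a+k'}+G_{\le ja}$, so $ja+k'$ is not a level. Thus $a$ is detachable.
\end{proof}

\subsection{One variable}
For $m\in\Z_{>0}^n$, we write $x^m$ for $(x^{m_1},\dots,x^{m_n})$.

\begin{theorem}\label{thm:single}
Consider the gauge of a set $\cH$. If $f_N(Q,x^m)$ is cyclotomic for every $N$ with $G/N$ cyclic, then the gauge is arboreal.
\end{theorem}
\begin{proof}
For $0<x<1$, let $k\in\N^n$ be a random vector with independent coordinates such that $\mathbb P(k\ge c)=x^{m\cdot c}$. Then $f_N(1,x^m)=\mathbb P(G_{\le k}\subseteq N)$ and $f_G(Q,x^m)=\mathbb E\,Q^{T(k)}$.

\medskip\noindent\textbf{The gauge is laminar.}\quad
Fix $H\in\cH$ and a nontrivial character $\psi$ of $G/H$. Let $J$ be the set of $k$ for which $\psi$ is nontrivial on $G_{\le k}$. Let $c_\psi$ be its coordinatewise minimum, and let $w:=m\cdot c_\psi$. The $H$-coordinate of $c_\psi$ is positive, so $w>0$. We claim that $c_\psi\in J$.

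Each coordinate vanishes on some element of the upward closed set $J-c_\psi$. So $k\notin J-c_\psi$ forces at least two coordinates of $k$ to lie below a fixed bound. With $x=\exp(-s)$, this event has probability $\gamma s^2+O(s^3)$ for some $\gamma\ge0$. Hence the polynomial $R:=f_{\ker\psi}(1,x^m)$ satisfies
\[
R=1-x^w\,\mathbb P(k\in J-c_\psi)=ws-(w^2/2-\gamma)s^2+O(s^3).
\]
As $R$ is a finite product of factors $(1-x^i)^{\pm1}$, the function $x^{-\deg(R)/2}R$ is even or odd in $s$, and thus odd. This gives $\deg R=w-2\gamma/w\le w$. If $c_\psi\notin J$, then $R\equiv1\pmod{x^{w+1}}$, so $R=1$, which is absurd. Thus $\psi$ is nontrivial on $G_{\le k}$ exactly when $k\ge c_\psi$.

Let $b$ be a level with $b_H>0$. Then $G_{\le b}\cap H\subseteq G_{<b}$. So some character $\psi$ of $G/H$ is trivial on $G_{<b}$ but not on $G_{\le b}$, and we get $b=c_\psi$. Suppose that two such levels $b=c_\psi$ and $b'=c_{\psi'}$ are incomparable. Then $\psi\psi'$ is nontrivial on both $G_{\le b}$ and $G_{\le b'}$, and hence on $G_{\le\min(b,b')}$. But $\psi$ and $\psi'$ are both trivial on that group. So the gauge is laminar.

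\medskip\noindent\textbf{The variance of $T$.}\quad
By Lemma~\ref{lem:laminar}, the variance of $T(k)$ is $V=\sum_{b,b'}d_bd_{b'}C_{b,b'}$, where $C_{b,b'}$ is the covariance of $\tau(\kappa_b(k))$ and $\tau(\kappa_{b'}(k))$. On the other hand, $V=(Q\partial_Q)^2\log f_G|_{Q=1}$ is a linear combination of functions $x^i/(1-x^i)^2$. So $V\,dx/x$ has no residues. The same argument applies to $C_{b,b}$, because
\[
\mathbb E\,Q^{\tau(\kappa_b(k))}=\frac{(1-y)(1-Q^py^p)}{(1-Qy)(1-Q^{p-1}y^p)},\qquad y=x^{m\cdot b}.
\]
If $b$ and $b'$ have disjoint supports, then $C_{b,b'}=0$.

Now let $b<b'$, and put $w:=m\cdot b$, $w':=m\cdot b'$ and $\eta(y):=\sum_{i\ge1,\,p\nmid i}y^i$. The ratios $r=b'_\alpha/b_\alpha$, for $\alpha\in\supp b$, lie in $\{1,p,p^2,\dots\}$. Let $\mu_r$ be the sum of $m_\alpha b_\alpha$ over the coordinates with ratio $r$. Then
\[
C_{b,b'}=\sum_{i,i'\ge1,\ p\nmid ii'}x^{\omega(i,i')}-\eta(x^w)\eta(x^{w'}),\qquad
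\omega(i,i'):=i'w'+\sum_r\mu_r\max(i-ri',0).
\]
If there is only one ratio $r$, and $r>1$, then $C_{b,b'}=\tau(r)\sum_{p\nmid i'}i'x^{i'w'}$, and again $C_{b,b'}\,dx/x$ has no residues. Call all other pairs $b<b'$ \emph{bad}. We must show that there are none.

For a bad pair with largest ratio $r$, put $W:=\omega(r,1)$ and $\xi:=\exp(2\pi\ii/(pW))$. We claim that $C_{b,b'}$ has no pole with argument in $(0,2\pi/(pW))$, and that the residue of $C_{b,b'}\,dx/x$ at $\xi$ has negative imaginary part. This finishes the proof: the bad pairs with maximal $W$ would give $V\,dx/x$ a nonzero residue.

\medskip\noindent\textbf{Bad pairs with several ratios.}\quad
Define $\omega^-$ by omitting the term of the largest ratio $r$ from $\omega$. Since $p\mid r$,
\[
C_{b,b'}=\eta(x^W)\bigl(\eta(x^w)-\eta(x^{w-\mu_r})\bigr)+\sum_{p\nmid ii'}x^{\omega^-(i,i')}-\eta(x^w)\eta(x^{w'}).
\]
Summing over the cones on which $\omega^-$ is linear, we see that the last two terms only have denominators $1-x^{pj}$, where $j$ is $w$, $w'$, $w-\mu_r$, or $\omega(r',1)$ for a ratio $r'<r$. All these numbers are less than $W$. So there is no pole of smaller positive argument, and the residue at $\xi$ is $(\eta(\xi^w)-\eta(\xi^{w-\mu_r}))/(pW)$.

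We have $\eta(\exp(2\ii\vartheta))=\frac{\ii}2(\cot\vartheta-\cot p\vartheta)$. The function in parentheses is strictly decreasing on $(0,\pi/p^2]$, because for $0<\vartheta<\pi/p^2$,
\[
\frac{\sin p\vartheta}{\sin\vartheta}\ge p\cos((p-1)\vartheta)>\frac p{\sqrt2}\ge\sqrt p.
\]
Since $W\ge rw\ge pw$, the claim follows.

\medskip\noindent\textbf{Bad pairs whose only ratio is $1$.}\quad
Here $W=w'>w$. With $y=x^w$, summing first over $i$ and then over $i'\equiv j\pmod p$ gives
\[
C_{b,b'}=\Bigl(1-\frac1p\Bigr)\sum_{p\nmid i'}i'x^{i'W}+\sum_{j=0}^{p-1}\frac{x^{jW}}{1-x^{pW}}\Bigl(\frac jp+\frac{y^p-y^{p-j}}{1-y^p}\Bigr).
\]
Again there is no pole of smaller positive argument. The first sum contributes no residue, and the second contributes
\[
\frac1{pW}\Bigl(\frac1{1-\xi^W}-\frac1{1-\xi^{W-w}}\Bigr)=\frac{\ii}{2pW}\Bigl(\cot\frac\pi p-\cot\frac{\pi(W-w)}{pW}\Bigr).
\]
This has negative imaginary part.
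\end{proof}

\section{Euler products}\label{sn:euler}

Let $\pi_d\sim q^d/d$ be the number of places of degree $d$. Recall that the only pole of $Z_K$ in the open unit disc is a simple pole at $1/q$, and that its zeros have modulus $q^{-1/2}$. For a quotient $f$ of polynomials in $1+x\Z[Q,x]$, put
\[
\cE(f):=\prod_{d\ge1}f(q^d,x^d)^{\pi_d}.
\]
If $f$ is cyclotomic, then $\cE(f)$ is rational.

\begin{theorem}\label{thm:indep}
The series $\cE(\Phi)$, for irreducible non-cyclotomic $\Phi\in1+x\Z[Q,x]$, are algebraically independent over $\CC(x)$.
\end{theorem}

\subsection{Meromorphic continuation}
The \emph{slope} of $\Phi$ is the largest ratio $c/b$ among its nonconstant monomials $Q^cx^b$. Fix a rational number $\beta\ge0$ with denominator $D$, and put $t:=q^{-1/D}$ and $z:=q^\beta x$. In the next two lemmas, $\Phi$ runs over a finite set of irreducible non-cyclotomic polynomials of slope $\beta$, and $f$ is a Laurent monomial in them. Put $f^\sharp(Y,z):=f(Y^{-D},Y^{D\beta}z)$. Then $f(q^d,x^d)=f^\sharp(t^d,z^d)$. The polynomials $\Phi^\sharp\in1+z\Z[Y,z]$ are squarefree and pairwise coprime over $\mathbb Q(Y)$. We call the nonconstant polynomial $\Phi^\sharp(0,z)$ the \emph{edge} of $\Phi$.

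Write $f^\sharp=\prod_{a\ge0,\,b\ge1}(1-Y^az^b)^{-e_{a,b}}$. The finitely many factors with $b\le b_0$ contribute $\prod Z_K(t^az^b)^{e_{a,b}}$ to $\cE(f)$. The remaining factor is $1+O(z^{b_0+1})$, uniformly for $|Y|\le1$, so its Euler product is meromorphic for $|z|^{b_0+1}<1/q$. Thus $\cE(f)$ is meromorphic for $|z|<1$, and for $z\ne0$,
\begin{equation}\label{eq:order}
\ord_z\cE(f)=\sum_d\pi_d\ord_{z^d}f^\sharp(t^d,\cdot)+\sum_{a,b}e_{a,b}\ord_{t^az^b}Z_K.
\end{equation}
For $|z|\le r$, only $a=O(1)$ and $b,d=O((1-r)^{-1})$ contribute. So $\cE(f)$ has $O((1-r)^{-2})$ distinct zeros and poles in this disc.

\begin{lemma}\label{lem:inside}
Suppose that the edge of some $\Phi$ occurring in $f$ has a zero in $|z|<1$. Then for all large primes $\ell$, there is a point $z$ with $1-|z|\asymp1/\ell$ and $|{\ord_z\cE(f)}|\ge\pi_\ell/2$.
\end{lemma}
\begin{proof}
Let $\varrho<1$ be the least modulus of a zero of the edges of the $\Phi$ occurring in $f$. The coefficient of $Y^a$ in $\log f^\sharp$ is holomorphic for $|z|<\varrho$. With $n_w:=\ord_wf^\sharp(0,\cdot)$, M\"obius inversion gives, for fixed $a$ and $b\to\infty$,
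\begin{equation}\label{eq:e}
|e_{a,b}|\le(\varrho^{-1}+o(1))^b,\qquad b\,e_{0,b}=-\sum_{|w|=\varrho}n_ww^{-b}+o(\varrho^{-b}).
\end{equation}
Let $\mathcal Z_\ell$ be the set of zeros and poles of $f^\sharp(t^\ell,\cdot)$ in a fixed thin annulus around $|w|=\varrho$. For large $\ell$, it is nonempty by coprimality, and its elements have modulus $\varrho+o(1)$.

Take $w\in\mathcal Z_\ell$ and consider \eqref{eq:order} at the $\ell$ solutions of $z^\ell=w$. Comparing moduli, we see that only $O(1)$ pairs $(a,b)$ can contribute. Likewise, an index $d>\sqrt\ell$ can contribute only if $d/\ell$ is within $o(1)$ of a fixed finite subset of $[0,1]$. So there are $o(\ell)$ relevant indices. An index $d$ or $b$ prime to $\ell$ affects only $O(1)$ of the solutions. Hence some solution $z$ satisfies
\[
\ord_z\cE(f)=\pi_\ell\ord_wf^\sharp(t^\ell,\cdot)+\sum_{a,j}e_{a,j\ell}\ord_{t^aw^j}Z_K.
\]
The pairs $(a,j)$ that contribute are bounded, and for large $\ell$ they satisfy $t^a\varrho^j\in\{q^{-1},q^{-1/2}\}$. By \eqref{eq:e}, such a term is $o(\pi_\ell)$ unless $a=0$ and $w^j=1/q$. We are therefore done unless $\varrho^j=1/q$ for some $j$ and all $w\in\mathcal Z_\ell$ satisfy $w^j=1/q$.

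In that case, $\mathcal Z_\ell$ lies in a fixed finite set, and Hurwitz's theorem gives $\ord_wf^\sharp(t^\ell,\cdot)=n_w$ for all $|w|=\varrho$. By \eqref{eq:e}, the order at $z$ is then $\pi_\ell\bigl(n_w+\frac1j\sum_{|w'|=\varrho}n_{w'}+o(1)\bigr)$. It remains to choose $w\in\mathcal Z_\ell$ with $n_w\sum_{w'}n_{w'}\ge0$.
\end{proof}

\subsection{Wronskians}
For functions $g_1,\dots,g_\nu$ and $I\subseteq\{1,\dots,\nu\}$, let $W_I$ be the Wronskian of $(g_i)_{i\in I}$ divided by $\prod_{i\in I}g_i$. It is a universal polynomial in the logarithmic derivatives $\lambda_i=g_i'/g_i$ and their derivatives, and $W_I=1$ for $|I|\le1$. Jacobi's identity for Wronskians says that for distinct $i,j\notin J$,
\begin{equation}\label{eq:jacobi}
\pm\frac{W_J\,W_{J\cup\{i,j\}}}{W_{J\cup\{i\}}W_{J\cup\{j\}}}=\lambda_j-\lambda_i+\frac{W'_{J\cup\{j\}}}{W_{J\cup\{j\}}}-\frac{W'_{J\cup\{i\}}}{W_{J\cup\{i\}}}.
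\end{equation}

When the edges vanish only at roots of unity, the zeros of the local factors may all lie outside the unit disc. We reach them by continuing an approximation of the logarithmic derivative across the boundary.

\begin{lemma}\label{lem:boundary}
Suppose that all zeros of all edges are $M$-th roots of unity. Let $f_1,\dots,f_\nu$ be distinct Laurent monomials in the $\Phi$, and let $A_i\ne0$ be meromorphic near $|z|\le1$. Then the functions $g_i:=A_i\cE(f_i)$ are linearly independent over $\CC$.
\end{lemma}
\begin{proof}
Let $C_0$ bound the absolute values of the exponents in the monomials $f_i/f_j$. Fix an integer $\ell$ with $q^\ell\ge8C_0$, put $L:=\ell M$, and let $\xi$ be a primitive $L$-th root of unity. We use the coordinate $\omega$ given by
\[
z=\xi\exp(-s),\qquad s=\varepsilon\exp(\omega),\qquad\varepsilon=\exp(-B).
\]
Here $\omega$ stays bounded and $B\to\infty$. Implied constants are independent of $B$.

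\medskip\noindent\textbf{Zeros of the local factors.}\quad
The roots of $\Phi^\sharp(Y,\cdot)$ that stay bounded as $Y\to0^+$ are Puiseux series $\zeta(1+\gamma Y^\delta+\cdots)$ with $\zeta^M=1$, $\delta>0$ and $\gamma\neq0$. Indeed, a constant root would make the irreducible polynomial $\Phi$ divide a binomial. Each $\Phi$ has at least one such root. For large $d$ with $\xi^d=\zeta$, it gives a zero $s_d\sim-\gamma t^{\delta d}/d$ of $\Phi^\sharp(t^d,z^d)$. When $d$ is large and $|ds|$ is small, $|\Phi^\sharp(t^d,z^d)|\asymp\prod|d(s-s_d)|$, the product being over the roots with $\zeta=\xi^d$. We call the points $s_d$ \emph{local zeros}.

For each root, the relevant $d$ form a residue class modulo $L$ consisting of multiples of $\ell$, and $s_{d+L}/s_d\to t^{\delta L}$. So a fixed disc in the $\omega$-plane contains $O(1)$ local zeros, all with $d\asymp B$. We can also fix $R\ge4$ such that for all large $B$, every $\Phi$ has a local zero in $|\omega|\le R/4$. As the Puiseux series are distinct, local zeros in a fixed disc with the same $d$ are simple and at least $\exp(-O(B))$ apart. Let $\Omega(\omega)$ be the monic polynomial, of bounded degree, whose roots are the local zeros in $|\omega|\le3R$.

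\medskip\noindent\textbf{Approximate continuation.}\quad
We construct a fixed disc $\Delta\subset\{|\omega|<1\}$ and, for each large $B$, meromorphic functions $\lambda_i$ on $|\omega|\le2R$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\lambda_i-\partial_\omega\log g_i=O(\exp(-\varepsilon^{-1/3}))$ on $\Delta$;
\item $\lambda_i-\sum_{d\le\varepsilon^{-1/2}}\pi_d\,\partial_\omega\log f_i^\sharp(t^d,z^d)$ is holomorphic;
\item $\Omega\lambda_i$ is holomorphic and bounded by $\exp(O(B))$.
\end{enumerate}
A fixed function that is meromorphic at $s=0$ is holomorphic on $|\omega|\le2R$ for large $B$, and of size at most $\exp(O(B))$. Such terms need no modification. So it suffices to treat $\cE(\Phi)$ in place of $g_i$.

Choose $a_0$ with $qt^{a_0}<1$, and expand
\[
z\partial_z\log\Phi^\sharp=\sum_{a<a_0}Y^a\sum_{k\ge1}\rho_{a,k}z^k+Y^{a_0}\rho(Y,z).
\]
Here $\rho$ is a polynomial divided by $\Phi^\sharp$ and a power of $1-z^M$. For large $k$, the number $\rho_{a,k}/k$ is a quasi-polynomial in $k$ of period $M$ if $a\ge1$. Let $\Pi(y):=\sum_dd\pi_dy^d$. By M\"obius inversion of $yZ_K'/Z_K=\sum_j\Pi(y^j)$, it is meromorphic in $|y|<1$ with simple poles. For $|z|<1$,
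\begin{equation}\label{eq:lambert}
-\frac1s\,\partial_\omega\log\cE(\Phi)=\sum_dd\pi_dt^{a_0d}\rho(t^d,z^d)+\sum_{a<a_0}\sum_{k\ge1}\rho_{a,k}\Pi(t^az^k).
\end{equation}

We truncate the first sum at $d\le\varepsilon^{-1/2}$. By the description of the local zeros, the truncated sum has the poles required by (ii) and satisfies the bound (iii). For $|\omega|<1$ and $d>\varepsilon^{-1/2}$, we have $1-|z^d|\gg\varepsilon^{1/2}$, whereas the roots of $\Phi^\sharp(t^d,\cdot)$ have modulus at least $1-O(t^{\delta d})$ for some $\delta>0$. So $\rho(t^d,z^d)=O(\varepsilon^{-O(1)})$, and the omitted terms are as small as (i) requires.

In the second sum, the term $a=0$ is a rational function, since the edge is cyclotomic. Up to finitely many summands, the other terms form a finite linear combination of functions
\[
s^{-j}\sum_{k\ge1,\ k\equiv k_0\ (L)}\psi(ks),\qquad\psi(u):=u^j\,\Pi\bigl(t^a\xi^{k_0}\exp(-u)\bigr),\qquad a,j\ge1.
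\]
Each $\psi$ is holomorphic at $0$. In $|\arg u|\le1/2$, it has finitely many poles and decays exponentially. Choose a closed subsector $\Sigma$ of positive opening that contains none of these poles. Then choose $\Delta$ and a small $\vartheta>0$ such that $ys\in\Sigma$ whenever $\omega\in\Delta$ and $|\arg y|\le\vartheta$. On $\Delta$, the residue theorem gives the Abel--Plana formula
\[
L\sum_{k\equiv k_0}\psi(ks)=\frac1s\int_0^\infty\psi(u)\,du-\int_0^{1/2}\psi(ys)\,dy+\sum_\pm\int_{\gamma_\pm}\frac{\psi(ys)\,dy}{\exp(\mp2\pi\ii(y-k_0)/L)-1}.
\]
The first integral is along a ray in $\Sigma$, and $\gamma_\pm$ is the ray from $1/2$ with argument $\pm\vartheta$. The kernels decay exponentially along $\gamma_\pm$, so cutting these rays off at $|y|=\varepsilon^{-1/2}$ causes an error permitted by (i). After this, $\psi(ys)$ is evaluated only near $0$, and the right-hand side is holomorphic and $O(1/\varepsilon)$ on all of $|\omega|\le2R$. These modifications of \eqref{eq:lambert} define the $\lambda_i$.

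\medskip\noindent\textbf{Lower bounds.}\quad
Form $W_I$ from these $\lambda_i$, differentiating with respect to $\omega$. By (iii) and Cauchy's estimates, there is a constant $C$ such that $\hat W_I:=\Omega^CW_I$ is holomorphic and bounded by $\exp(O(B))$ on $|\omega|\le R$. Call $I$ \emph{good} if for all large $B$, we have $|\hat W_I|\ge\exp(-B^{O(1)})$ at some point of $|\omega|\le R/2$. For good $I$, Jensen's formula shows that $\hat W_I$ has at most $B^{O(1)}$ zeros in $|\omega|\le3R/4$. Dividing out these zeros and applying Harnack's inequality, we obtain
\begin{equation}\label{eq:lower}
|\hat W_I(\omega)|\ge\exp(-B^{O(1)})
\end{equation}
for all $|\omega|\le R/2$ at distance at least $\exp(-B^{O(1)})$ from the zeros.

We show by induction that every $I$ is good. This is clear for $|I|\le1$, so let $I=J\sqcup\{i,j\}$. Take a local zero in $|\omega|\le R/4$ of some $\Phi$ occurring in $f_j/f_i$. Around it, choose a circle of radius between $\exp(-B^2)$ and $2\exp(-B^2)$ which stays at distance at least $\exp(-B^{O(1)})$ from the zeros of $\Omega$, $\hat W_{J\cup\{i\}}$ and $\hat W_{J\cup\{j\}}$. The circle encloses at most one local zero for each $d$. By (ii), the enclosed residues of $\lambda_j-\lambda_i$ therefore add up to $\sum_dn_d\pi_d$, where $\ell\mid d$, $d\asymp B$, and the integers $n_d$ satisfy $|n_d|\le C_0$ and are not all zero.

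For large $d$, we have $\pi_{d+\ell}\ge4C_0\pi_d$. So the last nonzero term dominates, and this sum is exponentially large in $B$. The enclosed residues of the last two terms of \eqref{eq:jacobi} add up to at most $B^{O(1)}$ in absolute value. Hence the left-hand side of \eqref{eq:jacobi} has modulus at least $1$ somewhere on the circle. By \eqref{eq:lower} and the upper bound for $\hat W_J$, the set $I$ is good.

If the $g_i$ were linearly dependent, their Wronskian would vanish. By (i), (iii) and Cauchy's estimates, $\hat W_{\{1,\dots,\nu\}}$ would then be $O(\exp(-\varepsilon^{-1/4}))$ on a fixed smaller disc in $\Delta$. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Take finitely many $\Phi$, and let $\beta$ be their largest slope. The Euler products of those with smaller slope lie in the field $\mathcal M$ of functions meromorphic near $|z|\le1$. By induction, it suffices to show that the Euler products of those with slope $\beta$ are algebraically independent over $\mathcal M$.

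Otherwise, there is a relation $g_1+\dots+g_\nu=0$, where $g_i=A_i\cE(f_i)$ with $A_i\in\mathcal M^\times$ and distinct Laurent monomials $f_i$. Choose $\nu$ minimal, normalize so that $A_\nu=f_\nu=1$, and discard the $\Phi$ that no longer occur. Any $\nu-1$ of the $g_i$ are linearly independent, and their Wronskians agree up to sign. So, with $I=\{1,\dots,\nu\}$ and derivatives taken with respect to $z$,
\begin{equation}\label{eq:cramer}
g_i=\pm W_{I\setminus\{i\}}/W_{I\setminus\{\nu\}}.
\end{equation}

Let $\mathsf T(r)$ be the largest of the Nevanlinna characteristics of the $g_i$. The lemma on the logarithmic derivative in the unit disc \cite[Chapters~2 and~3]{Hay64} bounds the proximity function of $g_j^{(k)}/g_j$ by $O(\log^+\mathsf T(r)+\log\frac1{1-r})$. This bound holds as $r\to1$ outside a set on which $dr/(1-r)$ has finite integral. The poles of $g_j^{(k)}/g_j$ have order at most $k$, and $O((1-r)^{-2})$ of them lie in $|z|\le r$. By \eqref{eq:cramer} and the first main theorem, $\mathsf T(r)=O((1-r)^{-2})$ outside the exceptional set. Choosing a non-exceptional $r$ with $1-r\asymp r-|z|$, we deduce that $\ord_zg_i=O((1-|z|)^{-3})$.

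By Lemma~\ref{lem:inside}, no edge has a zero in $|z|<1$. By Kronecker's theorem, all their zeros are roots of unity. The relation now contradicts Lemma~\ref{lem:boundary}.
\end{proof}

\section{Transcendence}

\begin{lemma}\label{lem:algebraic}
Let $m\in\Z_{>0}^n$. If $F_K(x^m)$ is algebraic over $\CC(x)$, then $f_{N_\chi}(Q,x^m)$ is cyclotomic for every $\chi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rational}, $f_{N_\chi}(Q,x^m)$ is a cyclotomic function times a product $\Psi_\chi$ of irreducible non-cyclotomic polynomials. By Lemma~\ref{lem:sum}, $F_K(x^m)=\sum_\chi R_\chi(x)\cE(\Psi_\chi)$ for rational functions $R_\chi$ with $R_\chi(0)=1$. When we collect the terms with equal $\Psi_\chi$, every coefficient is positive at $x=0$, and hence nonzero. By Theorem~\ref{thm:indep}, the sum is transcendental unless all $\Psi_\chi$ equal $1$.
\end{proof}

\begin{lemma}\label{lem:generic}
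Suppose that the gauge is not arboreal. Then there are finitely many hyperplanes such that $F_K(x^m)$ is transcendental for every $K$ and every $m\in\Z_{>0}^n$ outside them.
\end{lemma}
\begin{proof}
Let $\Theta(Q,X)$ be a numerator of $f_G$ as in Lemma~\ref{lem:rational}. It satisfies $\Theta(Q,0)=1$, and it is not cyclotomic by Theorem~\ref{thm:multi}. Boyd \cite{Boy81} showed that an integer polynomial of Mahler measure $1$ is, up to a sign and a monomial, a product of classical cyclotomic polynomials evaluated at Laurent monomials. Since all irreducible factors of $\Theta$ equal $\pm1$ at $X=0$, such a factorization would make $\Theta$ cyclotomic. So $\Theta$ has Mahler measure greater than $1$.

By Lawton's theorem \cite{Law83}, the Mahler measure of $\Theta(x^{m_0},x^m)$ tends to that of $\Theta$ as the length of the shortest nonzero integer vector orthogonal to $(m_0,m)$ tends to infinity. It therefore exceeds $1$ when $m$ avoids finitely many hyperplanes and $m_0$ is large in terms of $m$. For these $m$, the function $f_G(Q,x^m)$ is not cyclotomic. Now apply Lemma~\ref{lem:algebraic} with $\chi=1$.
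\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
For arboreal gauges, $F_K$ is rational by Theorem~\ref{thm:formula}. Conversely, suppose that $F_K$ satisfies a nonzero polynomial equation over $\CC[X]$. For $m$ outside finitely many hyperplanes, the equation stays nonzero under $X\mapsto x^m$, so $F_K(x^m)$ is algebraic. By Lemma~\ref{lem:generic}, the gauge is arboreal. The corollary follows from Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If \eqref{eq:criterion} holds, then $F_K(x^m)$ is rational by Lemma~\ref{lem:criterion} and Theorem~\ref{thm:formula}. Suppose that it fails, so that the gauge is not arboreal. Case (b) is Lemma~\ref{lem:generic}. In case (a), some $n_j$ is at least $e$, so $\chi_j$ may be any character of $G$. Thus every subgroup with cyclic quotient occurs as some $N_\chi$, and $F_K(x^m)$ is transcendental by Lemma~\ref{lem:algebraic} and Theorem~\ref{thm:single}. Finally, fields as in (a) exist: take the function field of an ordinary elliptic curve over a finite field over which its points of order $p^e$ are defined.
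\end{proof}

\end{document}
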